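\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,a4,parskip}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\LARGE\textbf{A short proof of the modularity of three fibre products of elliptic surfaces}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\begin{small}
Abstract. We reprove Sch\"utt's theorems that three non-rigid fibre products of rational elliptic surfaces are modular, with newforms of weight 4 and level 55, 22 and 27. Each has a factor with a section of order $\ell=5$ or $3$, which makes its $\ell$-adic representation residually reducible. The comparison with the newform then comes down to Kummer theory in $\Q$ and $\Q(\sqrt5)$. No tables of number fields, machine point counts or modularity lifting theorems are needed. For levels 55 and 27 two traces suffice, and they can be read off from Hasse's bound.
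\end{small}

\section{Introduction}

Rigid Calabi-Yau threefolds over $\Q$ are known to be modular \cite{GY}, and so are many non-rigid ones whose middle cohomology breaks up into two-dimensional pieces \cite{HV}. These general results depend on Serre's conjecture or on modularity lifting theorems, and they leave the newform to be identified.

For three fibre products $\tilde W_1$, $\tilde W_3$ and $\hat W$, Sch\"utt had already found the newforms, the $L$-series and the zeta functions \cite[Thms. 2, 4, 5]{S}. He compares 2-adic representations by the method of Faltings and Serre \cite{Se1}. This requires complete lists of cubic and quartic fields with given ramification, some computed for the purpose, and machine point counts at seven, five and nine primes, respectively. We prove the same three theorems by hand, taking from tables only the Fourier coefficients of the newforms. (The statement on a further variety $\tilde W_2$ is a conjecture in \cite{S}. It is settled in \cite[2.2]{CS} and is not treated here.)

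Two observations shorten the proof. First, if $\ell$ is the order of a torsion section, the traces modulo $\ell$ are visible in the Lefschetz formula, so there is no residual representation to search for. Secondly, the bad prime 11 is useful. The semi-simplified local representation there is easy to find, and since $11\equiv1 \bmod 5$ it controls almost all of the possible discrepancy between the threefold and the newform. For $\tilde W_1$ it leaves only the traces at 2 and 3 to be checked. This step uses two classical tools which \cite{S} does not: vanishing cycles on a curve, and the local representation of a newform at a prime dividing the level once.

Several ingredients are borrowed. Dividing the difference of two representations by the largest possible power of $\ell$ is the idea of Faltings and Serre. We apply it to Wiles's pseudo-representations \cite{W}, and the resulting pairs of cocycles are those in Bella\"iche's description of their tangent space \cite{B}. Local conditions at a prime $\equiv 1 \bmod \ell$ are familiar from work on the Eisenstein ideal \cite{CE,WW}. The closest comparison criterion known to us is the 3-adic one of Freitas and S\'anchez-Rodr\'iguez \cite{FS}, obtained by computing towers of number fields. The Euler characteristic calculation, and the vanishing it gives in characteristic 11, are in Schoen's paper \cite{Sc}. The splitting of $\HH^3$ is due to Hulek and Verrill \cite{HV}. We include the arguments for both.

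\section{The construction}

Cohomology is taken over an algebraic closure with $\Q_\ell$-coefficients, and $\Frob$ is the geometric Frobenius. We use the standard theory of sheaves on curves, namely duality and the trace and Euler characteristic formulas \cite[V.2, VI.13]{M}, and Deligne's purity theorem \cite[3.2.3]{D2}.

Let $Y,Y'$ be semi-stable rational elliptic surfaces with section over $\PP_\Q$. We assume that their sets of cusps are different and that the union $C$ of these sets has five points. Let $X/\Q$ be a projective resolution of $Y\times_{\PP}Y'$ which replaces each node by a line or a quadric.

The first cohomology groups of the fibres form sheaves $\cF,\cF'$ of rank two on $B=\PP\setminus C$. They are geometrically irreducible, as for any family with non-constant modular invariant \cite[3.5.5]{D2}. With $j:B\to\PP$ the inclusion, put
\[
\cG=\cF\otimes\cF',\qquad U=\HH^1(\PP,j_*\cG).
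\]
The monodromy of either factor at one of its cusps is a single unipotent Jordan block. So $j_*\cG$ has two-dimensional stalks on $C$, and
\begin{equation}\label{euler}
\chi(\PP,j_*\cG)=8-2\,\#C .
\end{equation}
Since $\cF\not\cong\cF'$, the groups $\HH^0$ and $\HH^2$ vanish. Hence $U$ is two-dimensional and pure of weight 3. The cup product on it is alternating and perfect, so $\det U=\Q_\ell(-3)$.

Let $S$ be a finite set of primes outside which $C$ is \'etale over $\Z$ and both families keep their smooth and multiplicative fibres. A sheaf which is tamely ramified along such a divisor has no vanishing cycles \cite[XIII 2.1.11]{SGA}. Thus $U$ is unramified at $p\notin S\cup\{\ell\}$ and can be computed on the reduction.

For $q=p^m$ and $t\in\PP(\F_q)$, let $a_t$ be the trace of Frobenius on $\HH^1(Y_t)$, and let $b_t$ be the number of components of $Y_t$ defined over $\F_q$. Define $a'_t,b'_t$ likewise. At a cusp of $Y$ we have $a_t=1$ if the fibre is split and $a_t=-1$ if not. At a common cusp the eigenvalues on the stalk of $j_*\cG$ are $a_ta'_t$ and $qa_ta'_t$. Therefore the trace of $\Frob_q$ on $U$ is
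\begin{equation}\label{trace}
u_q=-\sum_{t\in\PP(\F_q)}a_ta'_t\;-\;q\sum_{\text{common cusps }t\in\PP(\F_q)}a_ta'_t .
\end{equation}
Write $\sum_t a_t=-qe$ and $\sum_t a'_t=-qe'$. Then $qe$ is the trace on $\HH^1(\PP,j_*\cF)$, which has weight 2. If $Y$ has four cusps, the Euler characteristic formula gives $e=0$. The same holds for $Y'$.

One point count now gives all the cohomology of $X$. Take $p$ large, and let $n$ be the number of exceptional quadrics defined over $\F_q$. Up to terms of weight 2 from the exceptional loci, $\#X(\F_q)$ equals
\[
q^2n+\sum_t\bigl(1+q-a_t+q(b_t-1)\bigr)\bigl(1+q-a'_t+q(b'_t-1)\bigr).
\]
Multiply out, insert (\ref{trace}), and separate the weights by letting $m$ vary. No term has weight 1 or 5, so $\HH^1(X)=\HH^5(X)=0$. The terms of weight 3 and 4 give
\begin{align}
\tr(\Frob_q|\HH^3(X))&=u_q+q\sum_{\text{non-common cusps}}\bigl(a_t(b'_t-1)+a'_t(b_t-1)\bigr),\label{h3}\\
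\tr(\Frob_q|\HH^4(X))&=q^2h,\qquad h=3+e+e'+n+\sum_t(b_tb'_t-1).\label{h4}
\end{align}
By duality the trace on $\HH^2(X)$ is $qh$.

Finally, consider the components $Z\cong E\times\PP$ of the fibres over the non-common cusps which miss the zero section. The composite
\[
\bigoplus\HH^1(Z)(-1)\longrightarrow\HH^3(X)\longrightarrow\bigoplus\HH^3(Z)
\]
of Gysin map and restriction is given by the intersection matrix of the corresponding curves on $Y$ and $Y'$. This matrix is negative definite, so the restriction is split surjective. Its kernel is the two-dimensional piece considered in \cite{S}, and by (\ref{h3}) it has the same semi-simplification as $U$. Since $U$ will turn out to be irreducible, the two are isomorphic.

\section{The fibre products}

We write $\chi_d$ for the character of $\Q(\sqrt d)$, and also for its value at $\Frob_q$. The weight 2 newforms of the genus one curves $X_0(11)$ and $X_0(27)$ are denoted by $g_{11}$ and $g_{27}$.

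\subsection{The fibre product $\tilde W_1$}

The surface $S_1(5)$ is given by $x(x-z)(y-z)+tyz(x-y)=0$. In the coordinates $(tz/x,\,t^2yz/x^2)$ it takes the form
\[
E_t:\ y^2+(1-t)xy-ty=x^3-tx^2 ,
\]
with discriminant $t^5(t^2-11t-1)$ and the section $(0,0)$ of order 5. It has split fibres $I_5$ at $0,\infty$ and fibres $I_1$ at the roots $\theta,\theta'$ of $t^2-11t-1$. The curve $E_{11}$ has $c_4=496$ and $c_6=20008$, so it is $X_0(11)$.

For $X=\tilde W_1$ take $Y_t=E_t$ and $Y'_t=E_{11-t}$, with quadrics exactly at the nodes over $\theta,\theta'$. The common cusps are $\infty,\theta,\theta'$, and we may take $S=\{5,11\}$. By (\ref{h3}) and (\ref{h4}), the complement of $U$ consists of eight copies of $\HH^1(X_0(11))(-1)$, and
\[
h=3+(1+\chi_5)+(24+4+4)=36+\chi_5 .
\]

\subsection{The fibre product $\tilde W_3$}

For $X=\tilde W_3$ take $Y_t=E_t$ and
\[
Y'_t:\ y^2=x(x-1)(x+t^2-11t-1),
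\]
again with quadrics over $\theta,\theta'$. Here $S=\{2,5,11\}$. The surface $Y'$ has split fibres $I_4,I_2,I_2$ at $\infty,0,11$. At $\theta,\theta'$ it has fibres $I_2$ which are split by $\sqrt{-1}$.

To find $e'$, let $\phi$ be the quadratic character of $\F_q$. The sum of $\phi(x+t^2-11t-1)$ over $t\in\F_q$ is $q-1$ for $x=125/4$ and $-1$ otherwise. Since $\sum_x\phi(x(x-1))=-1$ and $a'_\infty=1$, we obtain
\begin{equation}\label{eprime}
\sum_t a'_t=-q\,\phi(125\cdot121),\qquad\text{that is,}\qquad e'=\chi_5 .
\end{equation}
The complement of $U$ is $\HH^1(X_0(11))(-1)$, and
\[
h=3+\chi_5+(1+\chi_5)(1+\chi_{-1})+(19+9+1)+(1+\chi_5)=34+3\chi_5+\chi_{-1}+\chi_{-5}.
\]

\subsection{The fibre product $\hat W$}

The Hesse pencil $H_t:x^3+y^3+z^3+txyz=0$ has the Weierstrass form
\[
y^2+(6-t)xy+(t^2-3t+9)y=x^3,
\]
with the section $(0,0)$ of order 3. Its singular fibres are triangles, lying over $\infty$ and the roots of $t^3+27$. The lines over $\infty$ and one line over $-3$ are rational. The other lines have field of definition $\Q(\sqrt{-3})$.

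For $X=\hat W$ take $Y_t=H_t$, $Y'_t=H_{3-t}$ and a small resolution. The non-common cusps are $-3$ and $6$, and $S=\{3\}$. The curve $H_6$ is $y^2+y=x^3$, which is isogenous to $X_0(27)$. Its trace $a_6$ vanishes for $q\equiv2\bmod3$, so the sum in (\ref{h3}) is $2(1+\chi_{-3})a_6=4a_6$. Hence the complement of $U$ consists of four copies of $\HH^1(X_0(27))(-1)$, and
\[
h=3+8+8(1+\chi_{-3})+2(1+\chi_{-3})=21+10\chi_{-3}.
\]

\section{The Galois representations}

We now fix $\ell=5$ for $\tilde W_1,\tilde W_3$ and $\ell=3$ for $\hat W$. In each case $\ell\in S$.

\subsection{The traces modulo $\ell$}

Let $p\notin S$. The section of order $\ell$ gives $a_t\equiv1+p\bmod\ell$ whenever $Y_t$ is smooth. At a cusp of $Y$ it gives $(1+p)a_t\equiv1+p$. Indeed, this is clear if the fibre is split. If it is not, its group of smooth $\F_p$-points has order $p+1$ or $2(p+1)$, so $\ell$ divides $p+1$.

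Thus each $a'_t$ enters (\ref{trace}) with a coefficient congruent to $-(1+p)$, unless $t$ is a cusp of $Y$ alone. For $\tilde W_3$ there is no such cusp. By (\ref{eprime}) and $\chi_5(p)\equiv p^2$ we get
\begin{equation}\label{res3}
u_p\equiv(1+p)\,p\,\chi_5(p)\equiv1+p^3 \pmod 5 .
\end{equation}
For $\tilde W_1$ and $\hat W$ there is one such cusp $s$. Here $\sum_ta'_t=0$ and $a'_s\equiv1+p$, so
\begin{equation}\label{res1}
u_p\equiv(1+p-a_s)(1+p)\equiv p+p^2\pmod\ell .
\end{equation}

\subsection{The prime 11}

Let $X$ be $\tilde W_1$ or $\tilde W_3$, and let $D$ be a decomposition group at 11. We claim that
\begin{equation}\label{local}
(U|_D)^{\mathrm{ss}}\cong\Q_5(-1)\oplus\Q_5(-2).
\end{equation}
Extend $B$ and $\cG$ over $\Z_{11}$ by removing the closure of $C$ from $\PP$. The only cusps which meet are $0$ and $11$, at a point $P$ of the special fibre. The vanishing cycles of $j_!\cG$ are therefore concentrated at $P$. With $M$ the Milnor fibre of $\PP_{\Z_{11}}$ at $P$, there is an exact sequence of $D$-modules \cite[XIII]{SGA}
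\[
\HH^1_c(B_{\bar\F_{11}},\cG)\longrightarrow\HH^1_c(B_{\bar\Q_{11}},\cG)\longrightarrow\HH^1(M,j_!\cG),
\]
and $U$ is a quotient of the middle term.

On the left, there are four cusps, all common. The sheaves $\cF,\cF'$ remain geometrically non-isomorphic. Otherwise, having equal determinants, they would differ by a constant twist of order at most two, and $a_t=\pm a'_t$ for all $t$. But at $t=2\in\F_{11}$ one counts $a_t=2$, while $a'_t=-3$ for $\tilde W_1$ and $a'_t=4$ for $\tilde W_3$. So (\ref{euler}) gives $\HH^1(\PP_{\bar\F_{11}},j_*\cG)=0$. The left term is then the sum of the stalks of $j_*\cG$ at the cusps, and has weights 0 and 2.

On the right, both Weierstrass fibres at $P$ are split nodal cubics. Over the henselization at $P$, each of $\cF,\cF'$ is therefore an extension of $\Q_5(-1)$ by $\Q_5$, as for any Tate curve. Now $M$ is acyclic and contains exactly two cusps, both rational. So the only cohomology of $j_!\Q_5$ on $M$ is $\HH^1=\Q_5$. It follows that the right term has the constituents $\Q_5,\Q_5(-1),\Q_5(-1),\Q_5(-2)$.

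Thus all constituents of the middle term have weight at most 2, except possibly for one $\Q_5(-2)$. As $\det U=\Q_5(-3)$ has weight 6, this one must occur in $U$, and (\ref{local}) follows.

\subsection{The newforms}

Let $f_{55},f_{22},f_{27}$ be the weight 4 newforms 55.4.a.a, 22.4.a.a and 27.4.a.a of \cite{L}. We need the following Fourier coefficients $c_p$.

{\small
\[
\begin{array}{c|rrrrrrrrrrr}
p&2&3&5&7&11&13&17&19&23&31&41\\\hline
f_{55}&1&-3&-5&-9&11&2&21&-85&22\\
f_{22}&-2&-7&-19&14&11&&&&&117&-228\\
f_{27}&-3&0&-15&-25&15
\end{array}
\]}

For such a form $f$ of level $N$, Deligne \cite{D1} constructs a two-dimensional representation $\varrho_{f,\ell}$ with determinant $\Q_\ell(-3)$, which is unramified with trace $c_p$ at each $p\nmid N\ell$. It is irreducible \cite[Thm. 2.3]{R}. At a prime $p\neq\ell$ dividing $N$ exactly once, its local semi-simplification is unramified with Frobenius eigenvalues $c_p$ and $pc_p$ \cite{C}. Since $c_{11}=11$, the representations of $f_{55}$ and $f_{22}$ satisfy (\ref{local}).

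The coefficients $c_p$ also satisfy the congruences found for $u_p$. To see this, let $G=\frac1{240}+\sum\sigma_3(n)e^{2\pi inz}$ and $F=\eta(z)^4\eta(5z)^4$. The forms $F$ and $\eta(3z)^8$ have weight 4 and levels 5 and 9. They are congruent to $\Delta=\eta^{24}$ modulo 5 and 3, respectively, and the $n$-th coefficient of $\Delta$ is classically congruent to $n\sigma_1(n)$ modulo 15 \cite{Se2}. So it is enough to show
\begin{align*}
f_{55}&\equiv F(z)-F(11z)&&\pmod5,\\
f_{22}&\equiv G(z)-G(2z)-G(11z)+G(22z)&&\pmod5,\\
f_{27}&\equiv\eta(3z)^8&&\pmod3.
\end{align*}
By Sturm's theorem \cite{St}, a congruence between integral forms of weight 4 on $\Gamma_0(N)$ need only be checked for $n\le[\mathrm{SL}_2(\Z):\Gamma_0(N)]/3$. These bounds are $24,12,12$. In this range the coefficients on both sides are multiplicative and obey the same Hecke recursions modulo $\ell$. At the primes they agree by the table.

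\section{The comparison criterion}

This section is independent of the geometry. Let $(\ell,S,T)$ be one of
\begin{equation}\label{triples}
(3,\{3\},\{2,7\}),\qquad(5,\{5,11\},\{2,3\}),\qquad(5,\{2,5,11\},\{3,7,31,41\}).
\end{equation}
Let $\Gamma$ be the Galois group of the maximal extension of $\Q$ unramified outside $S$ and $\infty$. Let $\iota\in\Gamma$ be a complex conjugation and $\omega$ the cyclotomic character modulo $\ell$. Consider continuous representations $\varrho,\varrho':\Gamma\to\mathrm{GL}_2(\Q_\ell)$ with the following properties.

\begin{enumerate}
\item Their determinants are equal.
\item Both traces are congruent to $\psi(1+\omega)$ modulo $\ell$, for a character $\psi:\Gamma\to\F_\ell^*$.
\item If $\ell=5$, their traces agree on a decomposition group $D$ at 11.
\item Their traces agree at $\Frob_p$ for $p\in T$.
\end{enumerate}

We show that the traces agree everywhere.

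\emph{The discrepancy.} Choose bases of stable lattices in which $\varrho(\iota)=\varrho'(\iota)=\pm\mathrm{diag}(-1,1)$, the sign being $\psi(\iota)$. Write $\varrho=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$ and
\[
x(g,h)=b(g)c(h)=a(gh)-a(g)a(h),
\]
and similarly for $\varrho'$. Condition 2 at $g$ and $\iota g$ gives $a\equiv\psi\omega$ and $d\equiv\psi$, whence $x\equiv0$ modulo $\ell$. The function $a$ determines $x$, and it determines $d$ through the determinant. So it suffices to prove $a=a'$.

Suppose not, and let $n\geq1$ be maximal with $a\equiv a'\bmod\ell^n$. Then also $x\equiv x'$ and $d\equiv d'$ modulo $\ell^n$. Define functions with values in $\F_\ell$ by
\[
\alpha(g)=\frac{a(g)-a'(g)}{\ell^n\,\psi\omega(g)},\qquad
\xi(g,h)=\frac{x(g,h)-x'(g,h)}{\ell^n\,\psi(g)\,\psi\omega(h)} .
\]
By construction $\alpha\ne0$. The definition of $x$ gives
\begin{equation}\label{A}
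\alpha(gh)=\alpha(g)+\alpha(h)+\omega(g)^{-1}\xi(g,h).
\end{equation}
The identity $x(g,g)=a(g)(\tr\varrho(g)-a(g))-\det\varrho(g)$ gives
\begin{equation}\label{B}
\xi(g,g)=(1-\omega(g))\,\alpha(g)\qquad\text{whenever }\tr\varrho(g)=\tr\varrho'(g).
\end{equation}
Moreover, matrix multiplication shows
\[
x(gk,h)=a(g)x(k,h)+d(k)x(g,h),\qquad x(g,hk)=a(k)x(g,h)+d(h)x(g,k).
\]
Subtract the same identities for $\varrho'$ and use $x'\equiv0\bmod\ell$. This yields
\[
\xi(gk,h)=\xi(g,h)+\omega(g)\xi(k,h),\qquad \xi(g,hk)=\xi(g,h)+\omega(h)^{-1}\xi(g,k).
\]
So $\xi(\cdot,h)\in Z^+$ and $\xi(g,\cdot)\in Z^-$, where $Z^\pm$ is the space of cocycles for $\omega^{\pm1}$ which vanish at $\iota$. We will show that $\xi=0$, and then that $\alpha=0$.

\emph{Kummer theory.} No non-zero coboundary vanishes at $\iota$, so $Z^\pm$ embeds into $\HH^1(\Gamma,\omega^{\pm1})$. The elements of $Z^+$ thus correspond to $S$-units of $\Q$ modulo $\ell$-th powers. For $\ell=3$ we have $Z^-=Z^+$. For $\ell=5$ we have $\omega^{-1}=\omega\chi_5$, and $\Q(\sqrt5)$ has class number one. So the elements of $Z^-$ correspond to classes of $S$-units of this field, modulo fifth powers, which are inverted by conjugation. As 2 is inert and 5 is ramified, these classes are generated by
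\[
\varepsilon=\frac{1+\sqrt5}2\qquad\text{and}\qquad\delta=\frac{4+\sqrt5}{4-\sqrt5}.
\]
On a decomposition group at $p\equiv1\bmod\ell$, each cocycle is a homomorphism. It vanishes there exactly when its $S$-unit is an $\ell$-th power in $\Q_p$.

\emph{The case $\ell=3$.} Here $\xi(g,h)$ is a constant multiple of $\kappa(g)\kappa(h)$, where $\kappa$ is the cocycle of 3. Since 3 is not a cube modulo 7, equation (\ref{B}) at $\Frob_7$ gives $\xi=0$.

\emph{The case $\ell=5$.} On $D$ we have $\omega=1$, so $\xi$ is bi-additive there, and it is alternating by (\ref{B}). Wild inertia is a pro-11 group, so on $D$ the function $\xi$, and by (\ref{A}) also $\alpha$, factors through the tame quotient. This quotient has generators $\sigma,\tau$ with $\sigma\tau=\tau^{11}\sigma$. By (\ref{A}) we have $\alpha(\tau^{11})=11\alpha(\tau)=\alpha(\tau)$. Applying $\alpha$ to the relation now gives $\xi(\sigma,\tau)=\xi(\tau,\sigma)$. Being symmetric and alternating, $\xi$ vanishes on $D\times D$.

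The fifth powers in $\F_{11}^*$ are $\pm1$, and neither $5$ nor $\varepsilon$ reduces to one of them. The elements $11$ and $\delta$ have valuation $\pm1$. Hence each of the pairs $5,11$ and $\varepsilon,\delta$ is a basis of $\Q_{11}^*$ modulo fifth powers. The second pair shows that $\xi(g,\cdot)=0$ for all $g\in D$. In other words, every $\xi(\cdot,h)$ vanishes on $D$. If $S=\{5,11\}$, the first pair now gives $\xi=0$.

If $S=\{2,5,11\}$, it gives $\xi(g,h)=\kappa(g)\lambda(h)$, where $\kappa$ is the cocycle of 10 and $\lambda\in Z^-$. We test for fifth powers by raising to the exponent $(p-1)/5$ modulo $p$:
\[
\begin{array}{lll}
p=31,&\sqrt5\equiv6:&10^6\equiv2,\quad\varepsilon^6\equiv2,\quad\delta^6\equiv1;\\
p=41,&\sqrt5\equiv13:&10^8\equiv16,\quad\delta^8\equiv16.
\end{array}
\]
So $\kappa$ is non-zero at both Frobenius elements, and by (\ref{B}) $\lambda$ vanishes at both. By the first row $\lambda$ belongs to a power of $\delta$, and by the second it is zero. Again $\xi=0$.

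\emph{Conclusion.} By (\ref{A}), $\alpha$ is now a homomorphism $\Gamma\to\F_\ell$. By the Kronecker-Weber theorem it factors through $(\Z/9)^*$ for $\ell=3$, and through $(\Z/25)^*\times(\Z/11)^*$ for $\ell=5$. By (\ref{B}) it vanishes at each $p\in T$ with $p\not\equiv1\bmod\ell$. The number 2 is a primitive root modulo 9, 25 and 11. To this base, the logarithms of $2,3,7$ modulo 25 and 11 are $(1,1),(7,8),(5,7)$, and any two of these are independent modulo 5. Hence $\alpha=0$, a contradiction. We have proved:

\textbf{Proposition 1.}\newline
For each triple in (\ref{triples}), two representations satisfying conditions 1--4 have isomorphic semi-simplifications.

\section{The modularity of the fibre products}

By sections 2 and 4, the representations $U$ and $\varrho_{f,\ell}$ satisfy conditions 1--3. Condition 2 follows from Chebotarev's theorem, with $\psi=1$ in the case (\ref{res3}) and $\psi=\omega^{-2}$ in the case (\ref{res1}). It remains to check $u_p=c_p$ for $p\in T$.

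Once this is done, Proposition 1 gives $u_p=c_p$ for all $p\notin S$. Since (\ref{trace}) does not depend on $\ell$, and $\varrho_{f,\ell}$ is irreducible, we then have $U\cong\varrho_{f,\ell}$ for every prime $\ell$. In particular $U$ and $f$ have the same good Euler factors. The $L$-series $L(X,s)$ of $\HH^3(X)$ and the zeta function then follow from section 3. With $\circeq$ meaning that finitely many Euler factors are disregarded, we have
\begin{equation}\label{zeta}
\zeta(X,s)\circeq\frac{\zeta(s)\,A(s-1)\,A(s-2)\,\zeta(s-3)}{L(X,s)},
\end{equation}
where $A(s)$ is the $L$-series of the character $h$ in (\ref{h4}).

\subsection{The variety $\tilde W_1$}

By Hasse's bound, an elliptic curve over $\F_2$ or $\F_3$ with a point of order 5 has exactly five points. So the smooth fibres have $a_t=-2$ and $a_t=-1$, respectively. Further $a_0=a_\infty=1$, and $\infty$ is the only rational common cusp. Formula (\ref{trace}) reads
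\[
u_2=-(2a_0a_1+3)=1,\qquad u_3=-(2a_0a_2+a_1^2+4)=-3 .
\]
These are the coefficients of $f_{55}$, and we obtain \cite[Thm. 2]{S}:

\textbf{Theorem 2.}\newline
For every $\ell$, the summand $U$ of $\HH^3(\tilde W_1)$ is isomorphic to $\varrho_{f_{55},\ell}$. Thus $\tilde W_1$ is modular, with
\[
L(\tilde W_1,s)\circeq L(f_{55},s)\,L(g_{11},s-1)^8,
\]
and (\ref{zeta}) holds with $A(s)=\zeta(s)^{36}L(\chi_5,s)$.

\subsection{The variety $\tilde W_3$}

Here we need four primes. The following lists give $a_t$ and $a'_t$ for $t=0,1,\dots,p-1$. Each entry is $p+1$ minus the number of points on the corresponding Weierstrass cubic of section 3.

{\footnotesize
\[
\begin{array}{r|l|l}
p=3&a&1,-1,-1\\
&a'&1,0,1\\\hline
7&a&1,-2,3,3,-2,-2,-2\\
&a'&1,0,-4,0,1,4,4\\\hline
31&a&1,7,-8,-3,-3,1,1,-8,2,2;\ \ {-3},7,-8,2,7,-8,2,-8,-8,2;\\
&&{-8},7,-8,-3,2,7,7,2,7,2;\ \ 7\\
&a'&1,-4,0,-8,4,-1,-1,4,-8,0;\ \ {-4},1,0,4,4,-4,0,-8,0,-8;\\
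&&8,-8,8,-8,0,-8,0,-4,4,4;\ \ 0\\\hline
41&a&1,-8,-8,-8,2,-3,2,-3,-3,-8;\ \ 2,-8,2,12,1,2,2,2,2,7;\\
&&{-8},-3,12,2,-3,2,-8,-8,7,-3;\ \ 2,7,-8,12,2,-3,12,7,1,-3;\ \ {-8}\\
&a'&1,-6,-6,-6,6,-6,-6,6,-6,-6;\ \ {-6},1,-10,10,1,-6,2,2,2,6;\\
&&10,-6,-6,-10,-6,2,10,2,-6,-10;\ \ {-6},-6,10,6,2,2,2,-6,1,10;\ \ {-10}
\end{array}
\]}

Including $a_\infty a'_\infty=1$, the first sum in (\ref{trace}) is $1,-28,-117,64$ for these four primes. The sum over the common cusps is $2,2,0,4$. Hence
\[
u_3=-7,\qquad u_7=14,\qquad u_{31}=117,\qquad u_{41}=-228 .
\]
These are the coefficients of $f_{22}$, and we obtain \cite[Thm. 4]{S}:

\textbf{Theorem 3.}\newline
For every $\ell$, the summand $U$ of $\HH^3(\tilde W_3)$ is isomorphic to $\varrho_{f_{22},\ell}$. Thus $\tilde W_3$ is modular, with
\[
L(\tilde W_3,s)\circeq L(f_{22},s)\,L(g_{11},s-1),
\]
and (\ref{zeta}) holds with $A(s)=\zeta(s)^{34}L(\chi_5,s)^3L(\chi_{-1},s)L(\chi_{-5},s)$.

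\subsection{The variety $\hat W$}

Over $\F_2$ the curve $H_0$ has three points. So $a_0=a'_1=0$, and only $\infty$ contributes to (\ref{trace}). Over $\F_7$ the cusps $1,2,4,\infty$ are split, and $1,2,\infty$ are common. Each smooth fibre contains the nine base points, and by Hasse's bound no other rational point, so it has $a_t=-1$. Therefore
\[
u_2=-3,\qquad u_7=-(3\cdot8+2a_4a_6+2a_0a_3+a_5^2)=-25 .
\]
These are the coefficients of $f_{27}$, and we obtain \cite[Thm. 5]{S}:

\textbf{Theorem 4.}\newline
For every $\ell$, the summand $U$ of $\HH^3(\hat W)$ is isomorphic to $\varrho_{f_{27},\ell}$. Thus $\hat W$ is modular, with
\[
L(\hat W,s)\circeq L(f_{27},s)\,L(g_{27},s-1)^4,
\]
and (\ref{zeta}) holds with $A(s)=\zeta(s)^{21}L(\chi_{-3},s)^{10}$.

\end{document}
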